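\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\G}{{\cal G}}
\newcommand{\C}{{\cal C}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\cal R}}
\newcommand{\gh}{\hat g}

\begin{document}

\title{Yang-Mills susceptibilities across the deconfinement phase transition beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal propagators of Yang-Mills theory in the massive Landau-DeWitt gauge have so far been computed at one loop, with either a self-consistent or a center-symmetric background. We express the gluon propagator, to all orders and for any momentum and color mode, in terms of the background effective action and of a thermal Kugo-Ojima function. This allows us to obtain the neutral electric and magnetic susceptibilities and the zero-momentum ghost dressing function at two loops. The result is an explicit set of finite sum-integrals, valid for any simple gauge group and on both sides of the transition. For SU(2), we show that the cusp found at one loop with a self-consistent background is present at every order, and that it occurs strictly below the temperature at which the susceptibility diverges in the center-symmetric gauge. We also derive closed two-loop expressions in the confined phase of SU(N), at low temperature and at weak coupling, and the SU(2) critical temperature of the center-symmetric gauge at next-to-leading order.
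\end{abstract}

\maketitle

\section{Introduction}

Continuum approaches to the deconfinement transition are built from gauge-fixed correlators, so one would like to know how these correlators respond to the transition. Background field gauges are well suited to this question because they keep the center symmetry explicit \cite{BGP}. When the Landau-DeWitt (LDW) gauge is supplemented by a Curci-Ferrari mass \cite{CF,TW}, the transition becomes accessible to perturbation theory \cite{RSTW1}, and the background potential is known at two loops \cite{RSTW2,RSTW3}.

Reinosa, Serreau, Tissier and Tresmontant \cite{RSTT} computed the one-loop propagators of this model for a self-consistent background. For SU(2), they found that the susceptibilities have a finite cusp at the transition, although the curvature of the potential vanishes there. It was later proposed to keep the background at its center-symmetric value at all temperatures \cite{ERST}. In that gauge the electric susceptibility diverges, at a temperature $T_c\simeq265$~MeV, whereas the self-consistent background gives $\bar T_c\simeq227$~MeV with the same parameters. Further work has addressed the momentum dependence \cite{ER1}, the constraints from center symmetry \cite{ER2}, the scale dependence \cite{MR1}, the coupling to quarks \cite{MR2} and the lattice implementation \cite{lattice}. To our knowledge, all calculations of thermal propagators in this model stop at one loop. Two-loop propagators are available only in the vacuum \cite{Gracey,GPRT}, where the gluon self-energy already involves sixteen graphs.

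Here we go to two loops for the central quantities of Refs.~\cite{RSTT,ERST}, the neutral susceptibilities, and to all orders for their behavior at the transition. The tool is the relation \eqref{main} below. It trades the two-loop gluon self-energy for the known background potential and four logarithmically divergent graphs of the Kugo-Ojima function \cite{KO,Kugo}.

This relation has close predecessors. At zero mass it is the background-quantum identity \cite{Kugo,GHS,BP,BQ}. Functional identities for the background dependence of the Curci-Ferrari model were derived in Ref.~\cite{GM}, and a Nielsen identity was used in Ref.~\cite{FP} to estimate the electric mass from the potential. Reference \cite{RSTT} contains the magnetic part of our Eq.~\eqref{masses}. It also relates the electric mass to the curvature of the potential, but through a response coefficient that is not determined beyond one loop. We determine this coefficient to all orders.

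Section \ref{sec:model} fixes the notation. The all-order relations are derived in Sec.~\ref{sec:exact} and the two-loop expressions in Sec.~\ref{sec:two}. Section \ref{sec:results} presents their consequences, which are discussed in Sec.~\ref{sec:disc}. Three appendixes contain the details of the calculations.

\section{The massive Landau-DeWitt gauge}\label{sec:model}

\subsection{Gauge fixing}

We consider a compact group with a simple Lie algebra in $d=4-2\epsilon$ Euclidean dimensions. We write $x\cdot y=x^ay^a$ and $(x\times y)^a=f^{abc}x^by^c$. With $A_\mu=\bar A_\mu+a_\mu$, the action is
\beq\label{action}
S=\int_x\Big\{\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+\tfrac12m_0^2\,a_\mu\cdot a_\mu
+\bar D_\mu\bar c\cdot D_\mu c+ih\cdot\bar D_\mu a_\mu\Big\},
\eeq
where $D_\mu=\partial_\mu+g_0A_\mu\times$ and $\bar D_\mu=\partial_\mu+g_0\bar A_\mu\times$. At fixed $\bar A$, it is invariant under the non-nilpotent BRST transformation
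\beq\label{brst}
sa_\mu=D_\mu c,\qquad sc=-\tfrac12g_0\,c\times c,\qquad s\bar c=ih,\qquad s(ih)=m_0^2c.
\eeq

Let $W[\bar A,J]=-\ln Z$ in the presence of a source term $-\int J_\mu\cdot a_\mu$ in the action. The background effective action $\tilde\Gamma[\bar A]$ is the value of $W$ at the source for which $\langle a\rangle=0$. A background is self-consistent if $\langle a\rangle=0$ at $J=0$. Such backgrounds are the stationary points of $\tilde\Gamma$ \cite{RSTW3,RSTT}.

\subsection{Center symmetry}

We take $g_0\bar A_\mu=\delta_{\mu0}Tr^jt^j$, with $t^j$ an orthonormal basis of the Cartan subalgebra. The potential $V(r)$ is $\tilde\Gamma$ per unit spacetime volume. Throughout, $r$ lies strictly inside a Weyl chamber: $\alpha\cdot r\notin2\pi\mathbb Z$ for every root $\alpha$.

In the gauge of Ref.~\cite{RSTT}, $r$ is the minimum of $V$. In the center-symmetric gauge, $r$ is held at the symmetric point of the chamber, which is $r=\pi$ for SU(2). For SU(N), center symmetry then enforces $\langle a\rangle=0$ in the whole confined phase. Results for self-consistent backgrounds therefore apply to both phases in the first gauge and to the confined phase in the second.

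\subsection{Feynman rules and renormalization factors}

In a Cartan-Weyl basis $t^\kappa$, the label $\kappa$ is a root for charged modes and a zero for neutral ones. The derivative $\bar D_\mu$ becomes $-iQ_\mu$, with
\beq
Q=(\omega,{\bf q}),\qquad \omega=(2\pi n+\kappa\cdot r)T,\qquad
\int_Q=T\sum_n\int\frac{d^{d-1}q}{(2\pi)^{d-1}}.
\eeq
Momenta always include the shift. In two-loop graphs, $Q$, $L$ and $R$ carry the colors $\kappa$, $\lambda$ and $\tau$, and $Q+L+R=0$. The ghost and gluon propagators are $G_0(Q)$ and $P^\perp_{\mu\nu}(Q)G_m(Q)$, where
\beq
G_m(Q)=\frac1{Q^2+m^2},\qquad P^\perp_{\mu\nu}(Q)=\delta_{\mu\nu}-\frac{Q_\mu Q_\nu}{Q^2}.
\eeq
We abbreviate $H(Q)=G_0(Q)G_m(Q)$. As usual $P^\perp=P^T+P^L$, with $P^T$ the spatial projector transverse to ${\bf q}$.

The color factor $\C_{\kappa\lambda\tau}=|t^\kappa\cdot(t^\lambda\times t^\tau)|^2$ is symmetric and vanishes unless $\kappa+\lambda+\tau=0$. With $N$ the adjoint Casimir,
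\beq\label{color}
\sum_{\lambda\tau}\C_{\kappa\lambda\tau}=N,\qquad
\sum_{\lambda\tau}\C_{\kappa\lambda\tau}\lambda^k=-\frac N2\kappa^k,\qquad
\sum_\alpha\alpha^j\alpha^k=N\delta^{jk}.
\eeq
We use the $\overline{\rm MS}$ scheme at the scale $\mu$ and set $\gh^2=g^2N/16\pi^2$. The product $g_0\bar A$ is finite, and the nonrenormalization theorems \cite{Taylor,Wschebor} read
\beq\label{nonren}
Z_aZ_c^2\,g_0^2=g^2,\qquad Z_aZ_c\,m_0^2=m^2.
\eeq
At one loop, $Z_a=1+13\gh^2/6\epsilon$ and $Z_c=1+3\gh^2/4\epsilon$.

\section{Propagators to all orders}\label{sec:exact}

The results of this section hold at each order of the loop expansion.

\subsection{Response to the background}

Since $\bar D_\mu a_\mu=D_\mu a_\mu$, differentiating Eq.~\eqref{action} at fixed $A$ gives
\beq\label{dS}
\frac{\delta S}{\delta\bar A_\mu}=D_\mu ih+g_0\,\bar c\times D_\mu c-m_0^2a_\mu
=s(D_\mu\bar c)-m_0^2a_\mu.
\eeq
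The average of an $s$-variation vanishes at $J=0$, whether or not $s$ is nilpotent. We thus recover the known identity \cite{RSTW3}
\beq\label{dW}
\frac{\delta W}{\delta\bar A_\mu}=-m_0^2\langle a_\mu\rangle.
\eeq

Next, we use $\delta\langle A\rangle/\delta\bar A=-\langle A\,\delta S/\delta\bar A\rangle_{\rm conn}$. From $\langle s(A_\mu D_\nu\bar c)\rangle=0$ we have $\langle A_\mu\,s(D_\nu\bar c)\rangle=-\langle D_\mu c\,D_\nu\bar c\rangle$. The response $\R=\delta\langle a\rangle/\delta\bar A$ is therefore
\beq\label{resp}
\R=m_0^2\,\G_B-X_B,\qquad
X^{ab}_{B,\mu\nu}(x,y)=\delta^{ab}\delta_{\mu\nu}\delta(x-y)
-\big\langle(D_\mu c)^a(x)(D_\nu\bar c)^b(y)\big\rangle,
\eeq
where $\G_B$ is the bare connected gluon propagator. We call $X$ the Kugo-Ojima function. Equation \eqref{dW} gives $\delta^2W/\delta\bar A^2=-m_0^2\R$, so that $\R$ and $X_B$ are symmetric operators. Up to this point the background is arbitrary.

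Let now $\bar A$ be self-consistent. Varying the constraint $\bar D_\mu\langle a_\mu\rangle=0$ around $\langle a\rangle=0$ shows that $\R$ is transverse, and hence so is $X_B$. All inverses below are taken in the transverse subspace, where $X_B=1+{\cal O}(g^2)$. To maintain $\langle a\rangle=0$ under a change $\delta\bar A$, one needs the source $\delta J=-\G_B^{-1}\R\,\delta\bar A$. Since $\delta^2W/\delta J\delta\bar A=-\R$, we find
\beq\label{hess}
\frac{\delta^2\tilde\Gamma}{\delta\bar A^2}=-m_0^2\R+\R\,\G_B^{-1}\R
=-X_B\G_B^{-1}\R=X_B\G_B^{-1}X_B-m_0^2X_B.
\eeq
We introduce $\G=\G_B/Z_a$, $X=Z_cX_B$ and $\hat\Gamma=\delta^2\tilde\Gamma/\delta(g_0\bar A)^2$. With Eq.~\eqref{nonren}, we arrive at
\beq\label{main}
\G^{-1}=m^2X^{-1}+g^2X^{-1}\,\hat\Gamma\,X^{-1}.
\eeq
This holds at any momentum, in the electric and magnetic sectors separately. It is a scalar equation for each charged mode and a matrix equation in the neutral sector.

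\subsection{Static neutral modes}\label{sec:static}

The square masses $M^2_{\rm D}$ and $M^2_{\rm mag}$ are the inverse electric and magnetic neutral propagators at $K=(0,{\bf k}\to0)$. They are matrices in the Cartan indices, and their inverses are the susceptibilities.

We first check that this limit is regular. Inside a Weyl chamber, the frequency of a charged line is bounded away from zero. A neutral gluon line is bounded by $1/m^2$. A neutral ghost line of momentum $Q$ ends on two vertices whose other legs are charged. Because the gluon is transverse, each of these vertices supplies a factor $Q$, and together they compensate $1/Q^2$. The integrands of one-particle-irreducible (1PI) graphs are thus locally bounded.\footnote{In $\hat\Gamma$, each of the two background legs can remove one such factor. The resulting singularities, at worst $1/(|{\bf q}||{\bf q}+{\bf k}|)$, are uniformly integrable in three dimensions.} After ultraviolet subtractions, the limit ${\bf k}\to0$ can be taken under the integral sign. Moreover, $r$ enters only the charged momenta, and $T$ can be scaled into $m/T$ and $\mu/T$. Each loop order is therefore smooth in $r$ and $T$.

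It follows that $\hat\Gamma_{00}^{jk}\to V''_{jk}/T^2$, where $V''_{jk}=\partial^2V/\partial r^j\partial r^k$. The spatial part of $\hat\Gamma$ is transverse to ${\bf k}$ and has a limit independent of the direction of ${\bf k}$. This limit must vanish.

In the transverse part of $X_B$, only the term $g_0^2\langle(a_\mu\times c)^j(a_\nu\times\bar c)^k\rangle$ of the correlator survives. We denote its 1PI part by $\Lambda^{jk}_{\mu\nu}(K)$. The reducible part contains the factor $\langle(a_\mu\times c)^j\bar c^{\,l}\rangle$, whose spatial components are parallel to ${\bf k}$ and are projected out. For its temporal component, combine time reflection with charge conjugation, $t^\kappa\to-t^{-\kappa}$. This preserves the background and $(a_0\times c)^j$ but reverses $\bar c^{\,l}$, so the component vanishes at zero frequency. Hence
\beq
X_E=Z_c(1-\Lambda_{00}),\qquad X_M=Z_c\Big(1-\frac{\Lambda_{ii}}{d-1}\Big),
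\eeq
with $\Lambda$ evaluated at $K=0$. The bare inverse neutral ghost propagator is $K^2-K_\mu K_\nu\Lambda_{\mu\nu}$, so the static dressing function obeys $F(0)=X_M^{-1}$. Equation \eqref{main} becomes
\beq\label{masses}
M^2_{\rm D}=m^2X_E^{-1}+\frac{g^2}{T^2}\,X_E^{-1}V''X_E^{-1},\qquad
M^2_{\rm mag}=m^2X_M^{-1}=m^2F(0).
\eeq

As a check, consider SU(2) at one loop, where $\Lambda_{00}=2g^2\int_Qq^2G_0^2G_m$ on a charged line. Let $J_m=\int_QG_m$ and $N_m=\int_Qq^2G_m$, and keep the thermal parts. The two terms of $M_{\rm D}^2$ contribute
\beq
g^2\Big[3J_0+2\frac{N_m-N_0}{m^2}\Big]\quad{\rm and}\quad
g^2\Big[12J_m-4J_0+12m^2\!\int_QG_m^2\Big].
\eeq
Their sum is the electric self-energy found in Ref.~\cite{RSTT}.

\section{Susceptibilities at two-loop order}\label{sec:two}

According to Eq.~\eqref{masses}, the masses through order $g^4$ require $X_{E,M}$ and $V$ at two loops.

\subsection{Kugo-Ojima function}

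We introduce
\beq
u=P^\perp(Q)L,\qquad w=P^\perp(L)Q,\qquad \Delta=Q^2L^2-(Q\cdot L)^2.
\eeq
There are four two-loop graphs: two self-energy insertions and two vertex corrections. They are evaluated in Appendix \ref{app:graphs}, with the result
\beq\label{Lambda}
Z_c\Lambda^{jk}_{\mu\nu}=g^2\sum_\alpha\alpha^j\!\int_QH(Q)
\Big\{\alpha^k\big[z^\alpha_TP^T_{\mu\nu}+z^\alpha_LP^L_{\mu\nu}\big]
-g^2\K^{\alpha,k}_{\mu\nu}(Q)\Big\}+{\cal O}(g^6).
\eeq
The vertex corrections are contained in
\beq\label{kernel}
\K^{\alpha,k}_{\mu\nu}(Q)=\sum_{\lambda\tau}\C_{\alpha\lambda\tau}\lambda^k\!\int_LH(L)
\Big\{u_\mu w_\nu\big[G_0(R)+2G_m(R)\big]
+2\big[P^\perp(Q)P^\perp(L)\big]_{\mu\nu}\Delta\,H(R)\Big\}.
\eeq
The self-energy insertions and their counterterms are contained in
\beq
z^\alpha_{T/L}=1-\Big[\frac{g^2\Sigma^\alpha}{Q^2}+\frac{3\gh^2}{4\epsilon}\Big]
-G_m(Q)\Big[g^2\Pi^\alpha_{T/L}+\frac{\gh^2}{\epsilon}\Big(\frac{13}6Q^2-\frac34m^2\Big)\Big].
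\eeq
Here $\Sigma^\alpha$ and $\Pi^\alpha_{T/L}$ are the one-loop self-energies, which Ref.~\cite{RSTT} reduces to one-dimensional integrals. Before partial fractioning, they read
\begin{align}
\Sigma^\alpha&=-\sum_{\lambda\tau}\C_{\alpha\lambda\tau}\int_L\Delta\,H(L)G_0(R),\label{Sigma}\\
\Pi^\alpha_TP^T_{\mu\nu}+\Pi^\alpha_LP^L_{\mu\nu}&=\sum_{\lambda\tau}\C_{\alpha\lambda\tau}\int_L
\Big\{P^\perp_{\mu\nu}(Q)\big[(d-2)G_m(L)-4\Delta\,H(L)G_m(R)\big]\nonumber\\
&\quad+u_\mu u_\nu\big[H(L)+G_0(L)G_0(R)-2(d-2)G_m(L)G_m(R)\nonumber\\
&\qquad\qquad\quad-2(L\cdot R)^2H(L)H(R)\big]\Big\}.\label{Pi}
\end{align}

\subsection{Renormalization}

The factors $z_{T/L}$ are finite. So is $\K$, whose integrand decreases as $|L|^{-5}$. Only the overall logarithmic divergence of Eq.~\eqref{Lambda} remains, and we remove it by subtracting the value at $T=0$.

At $T=0$ one has $X_E=X_M=X_{\rm vac}$. In Appendix \ref{app:vac} we obtain from Eq.~\eqref{Lambda}
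\beq\label{Xvac}
X_{\rm vac}=1-\gh^2\Big(\frac58+\frac34\ell\Big)
+\gh^4\Big(\frac{893}{384}+\frac{11\pi^2}{384}-\frac{891}{128}s_2
-\frac{155}{96}\ell-\frac{35}{32}\ell^2\Big),
\eeq
with $\ell=\ln(\mu^2/m^2)$ and $s_2=4\,{\rm Cl}_2(\pi/3)/(9\sqrt3)$. Up to the overall sign convention, this is the zero-momentum ghost two-point function of Ref.~\cite{Gracey}, which provides an independent test of our integrand.

At $T>0$, we split $z_{T/L}$ and $\K$ into their vacuum parts, evaluated at the shifted momentum, and their thermal parts. In a thermal part, a statistical factor confines either $L$ or $R$ to a bounded region as $Q\to\infty$. Equations \eqref{kernel}, \eqref{Sigma} and \eqref{Pi} then show that the thermal parts of $\Sigma$ and $\Pi$ are ${\cal O}(1)$ and that of $\K$ is ${\cal O}(1/|Q|)$. They contribute ${\cal O}(|Q|^{-5})$ to the integrand of Eq.~\eqref{Lambda}, which converges absolutely. The vacuum parts give ${\cal O}(\ln|\omega|/|\omega|)$ after the spatial integration, and the difference between their frequency sum and integral converges. We can thus set $d=4$:
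\beq\label{Xfinal}
X^{jk}_{E/M}=X_{\rm vac}\,\delta^{jk}-g^2\sum_\alpha\alpha^j\lim_{\Omega\to\infty}
\bigg[\int_Q^{|\omega|<\Omega}\!Hf^{\alpha,k}_{E/M}
-\int^{|\omega|<\Omega}\!\!\frac{d^4Q}{(2\pi)^4}\,Hf^{\alpha,k}_{E/M}\Big|_{T=0}\bigg],
\eeq
where
\beq\label{f}
f_E^{\alpha,k}=\alpha^k\frac{q^2}{Q^2}z^\alpha_L-g^2\K^{\alpha,k}_{00},\qquad
f_M^{\alpha,k}=\frac{\alpha^k}3\Big(2z^\alpha_T+\frac{\omega^2}{Q^2}z^\alpha_L\Big)
-\frac{g^2}3\K^{\alpha,k}_{ii}.
\eeq

\subsection{Background potential}

The potential $V=V_1+V_2$ was obtained in Refs.~\cite{RSTW1,RSTW2,RSTW3}. We need it in the $\overline{\rm MS}$ scheme, and recall its derivation in Appendix \ref{app:graphs}. With $\tilde J_m=\int_Q\omega\,G_m$ and $S_{m_1m_2m_3}=\int_Q\int_LG_{m_1}(Q)G_{m_2}(L)G_{m_3}(R)$,
\begin{align}
V_1&=\frac12\sum_\kappa\int_Q\big[(d-1)\ln(Q^2+m_0^2)-\ln Q^2\big],\label{V1}\\
V_2&=\frac{g^2}{16}\sum_{\kappa\lambda\tau}\C_{\kappa\lambda\tau}
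\Big\{(4d^2-16d+15)J_m^\kappa J_m^\lambda+2J_0^\kappa J_m^\lambda-J_0^\kappa J_0^\lambda
+m^2S_{m00}+3(4d-5)m^2S_{mmm}\nonumber\\
&\qquad-\frac2{m^2}\big[5\tilde J_0^\kappa\tilde J_0^\lambda-(8d-6)\tilde J_0^\kappa\tilde J_m^\lambda
+(8d-11)\tilde J_m^\kappa\tilde J_m^\lambda\big]\Big\}.\label{V2}
\end{align}
The terms of $V_2$ with one statistical factor involve the real parts of the vacuum bubbles at $Q^2=-m^2$. In units of $1/16\pi^2$, these are $1/\epsilon+\ell+2$ for two massless lines and $1/\epsilon+\ell+2-\pi/\sqrt3$ for two massive ones. The terms linear in $J_0$ cancel. Including the mass counterterm from $V_1$, one is left with
\beq\label{V2a}
\gh^2m^2\Big(\frac{313}{24}-\frac{33\sqrt3\,\pi}{16}+\frac{35}8\ell\Big)\sum_\kappa J_m^{\kappa,\rm th}.
\eeq
The terms with two statistical factors are finite. They follow from Eq.~\eqref{V2} at $d=4$ by keeping the thermal parts of the tadpoles and replacing
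\beq\label{V2b}
S_{m_1m_2m_3}\to\frac1{64\pi^4}\int_0^\infty\!\frac{q\,dq}{\varepsilon_1}\int_0^\infty\!\frac{l\,dl}{\varepsilon_2}
\sum_{\eta,\eta'=\pm}n_{\varepsilon_1-i\eta T\kappa\cdot r}\,n_{\varepsilon_2-i\eta'T\lambda\cdot r}
\ln\bigg|\frac{m_3^2+(q+l)^2-E^2}{m_3^2+(q-l)^2-E^2}\bigg|+{\rm cyclic}.
\eeq
Here $n$ is the Bose function, $\varepsilon_1^2=q^2+m_1^2$, $\varepsilon_2^2=l^2+m_2^2$ and $E=\eta\varepsilon_1+\eta'\varepsilon_2$.

Equations \eqref{masses} and \eqref{Xvac}--\eqref{V2b} constitute our two-loop result for $M^2_{\rm D}$, $M^2_{\rm mag}$ and $F(0)$.

\section{Results}\label{sec:results}

\subsection{The SU(2) cusp to all orders}

Center symmetry makes $V$ and $X_{E,M}$ even in $\rho=r-\pi$. By Sec.~\ref{sec:static}, they are smooth at each loop order, so we can write
\beq
V=v_0+\tfrac12v_2\rho^2+\tfrac1{24}v_4\rho^4+\dots
\eeq
The one-loop potential has an ordinary continuous transition \cite{RSTW1}: at $T=\bar T_c$, one has $v_2=0$, $\dot v_2\equiv dv_2/dT<0$ and $v_4>0$. These conditions are stable under small smooth perturbations. They thus persist at any loop order when the coupling is small enough.

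Below $\bar T_c$, $\rho=0$ and $V''=v_2$. Just above, $\rho^2\simeq-6v_2/v_4$ and $V''\simeq-2v_2$. It follows from Eq.~\eqref{masses} that the masses are continuous, with
\beq\label{atTc}
M^2_{\rm D}(\bar T_c)=\frac{m^2}{X_E}\neq0,
\eeq
and that their slopes jump by
\beq\label{jump}
\bigg[\frac{dM^2_{\rm D}}{dT}\bigg]_-^+=\frac{3|\dot v_2|}{X_E^2}
\Big(\frac{g^2}{\bar T_c^2}-\frac{m^2X_E''}{v_4}\Big),\qquad
\bigg[\frac{dM^2_{\rm mag}}{dT}\bigg]_-^+=-\frac{3|\dot v_2|}{X_M^2}\,\frac{m^2X_M''}{v_4}.
\eeq
Primes denote derivatives with respect to $r$ at $r=\pi$.

To show that the jumps do not vanish, it is enough to fix the sign of their leading terms. Let $\phi(t)=(1-e^{-tm^2})/m^2$ and $\Phi(t)=\int_0^t\phi$. These are the proper-time weights of $G_0G_m$ and $G_0^2G_m$. At one loop,
\beq
X''_{E/M}=-2g^2\int_0^\infty\!\frac{dt}{(4\pi t)^{3/2}}\,p_{E/M}(t)\,
\partial_r^2\,T\sum_ne^{-t(2\pi n+r)^2T^2},
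\eeq
with $p_E=3\Phi/2t$ and $p_M=\phi-\Phi/2t$. Both weights are positive, since $0<\Phi\le t\phi$. By Poisson summation and the Jacobi triple product, the frequency sum is a positive multiple of
\beq
\prod_{n\ge1}\big(1+2y^{2n-1}\cos r+y^{4n-2}\big),\qquad y=e^{-1/(4tT^2)}.
\eeq
Each factor is positive and has a nondegenerate minimum at $r=\pi$. Hence $X''_{E/M}<0$, and both jumps start with a strictly positive term of order $g^2$.

The cusps of the two susceptibilities and of $F(0)$ are therefore present at every order. Higher loops neither remove them nor turn them into a divergence.

\subsection{The two transition temperatures}

At a minimum of $V$, for any group, Eq.~\eqref{masses} gives the matrix inequality
\beq\label{bound}
M^2_{\rm D}\ \ge\ m^2X_E^{-1}.
\eeq
The electric susceptibility is thus bounded by $X_E/m^2$ whenever $X_E$ is positive. Positivity is automatic in perturbation theory, where $X_E=1+{\cal O}(g^2)$. At finite coupling it is an assumption.

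In the center-symmetric gauge for SU(2), the transition occurs when $M^2_{\rm D}$ vanishes at $r=\pi$. To all orders, this condition is
\beq\label{Tc}
g^2v_2(T_c)=-m^2T_c^2\,X_E(T_c).
\eeq
For $X_E>0$ it requires $v_2<0$, and so $T_c>\bar T_c$. The ordering found numerically at one loop \cite{ERST} is thus a general property of the model. With the expressions of Sec.~\ref{sec:two}, Eq.~\eqref{Tc} determines $T_c$ at two loops.

\subsection{The confined phase of SU(N)}

At the symmetric point, the center permutes the diagonal entries of a neutral field cyclically. The mass matrices are then diagonal in the Fourier modes $p=1,\dots,N-1$ of this $\mathbb Z_N$. We define
\beq
\sigma_p=\frac1N\Big[\frac1{\sin^2(\pi p/N)}-\frac13\Big],\qquad
\ell_p=2\ln\frac{e^\gamma\mu N\sin(\pi p/N)}{2\pi T}.
\eeq
The two-loop expressions can be evaluated in closed form in two regimes; see Appendix \ref{app:exp}.

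For $T\ll m$, with the upper sign for the electric mass,
\beq\label{lowT}
M^2_{{\rm D/mag},p}=\frac{m^2}{X_{\rm vac}}\pm\frac{\sigma_p}8\frac{g^2T^2}{X_{\rm vac}^2}
+{\cal O}\Big(\frac{T^4}{m^2}\ln\frac mT\Big).
\eeq
The two-loop correction to the $T^2$ term amounts to multiplying the coupling by the vacuum ghost dressing function $1/X_{\rm vac}$.

At weak coupling, the confined phase of the center-symmetric gauge extends to $T\sim m/g$. For $m\sim gT$, we find
\beq\label{highT}
M^2_{{\rm D},p}=m^2\Big[1+\gh^2\Big(\frac{11}2+\frac34\ell_p\Big)\Big]
-\sigma_p\,g^2T^2\Big[1+\frac32\gh^2\ell_p\Big]+{\cal O}(g^5T^2).
\eeq
The $g^4T^2$ term comes from two loops and is as large as the one-loop $g^2m^2$ term. As a check, $d\ln m^2/d\ln\mu^2=-35\gh^2/12$ and $d\ln g^2/d\ln\mu^2=-11\gh^2/3$. Both terms of Eq.~\eqref{highT} then run with the gluon anomalous dimension $-13\gh^2/6$, as they must.

For SU(2), $\sigma_1=1/3$ and the critical temperature at next-to-leading order is
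\beq\label{TcNLO}
T_c^2=\frac{3m^2}{g^2}\bigg[1+\frac{g^2}{16\pi^2}
\Big(11-3\ln\frac{e^\gamma\mu}{\pi T_c}\Big)+{\cal O}(g^3)\bigg].
\eeq
This is independent of $\mu$ to the order shown. The one-loop mass alone yields the logarithm with the opposite sign, and reproduces Eq.~\eqref{TcNLO} only at $\mu=\pi e^{-\gamma}T_c$.

\section{Discussion}\label{sec:disc}

The response $\R$ gives a simple picture of the two SU(2) transitions. By Eq.~\eqref{hess}, $\R$ and $v_2$ have opposite signs as long as $X_E$ and $M^2_{\rm D}$ are positive. Below $\bar T_c$, the average field $\langle A\rangle$ thus lags behind a displacement of the background. At $\bar T_c$ it follows the displacement exactly, $\R=0$, and new self-consistent solutions branch off. The vanishing of $\R$ was checked at one loop in Ref.~\cite{RSTT}, and we now see that it holds at every order. By Eq.~\eqref{resp}, it only requires the susceptibility to reach the finite value $X_E/m^2$. Critical fluctuations appear at $T_c$, where $\R$ and the susceptibility diverge together.

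The separation of the two temperatures is entirely due to the term $m^2X^{-1}$ in Eq.~\eqref{main}, which reflects the background dependence \eqref{dW} of the free energy. Without it, the electric mass would vanish together with $V''$, provided that $X_E\neq0$.

\section{Conclusions}

We have obtained the neutral gluon susceptibilities and the zero-momentum ghost dressing function of the massive LDW gauge at two loops, for any simple group and any self-consistent background inside a Weyl chamber. For SU(2), we have shown that the cusp and the ordering $\bar T_c<T_c$ hold to all orders.

We have not evaluated the two-loop sum-integrals numerically. This is needed to find $T_c$ at the couplings fitted to lattice data, where Eq.~\eqref{TcNLO} should not be trusted quantitatively. Two-loop results at nonzero momentum, and in the deconfined phase of the center-symmetric gauge, also remain to be obtained. Equations \eqref{main} and \eqref{resp} apply, respectively, to these two cases.

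\appendix

\section{Two-loop graphs}\label{app:graphs}

\subsection{Kugo-Ojima function}

The Faddeev-Popov operator is $-\bar D^2-U$, where $U=g_0a_\rho\times\bar D_\rho$ is symmetric because $\bar D_\rho a_\rho=0$. Integrating out the ghosts gives, per unit volume,
\beq\label{expand}
\Lambda^{jk}_{\mu\nu}=g_0^2\big\langle(t^j\times a_\mu)\cdot
\big(G_0+G_0UG_0+G_0UG_0UG_0+\dots\big)(t^k\times a_\nu)\big\rangle_{\rm 1PI}.
\eeq
We use $t^j\times t^\kappa=-i\kappa^jt^\kappa$ and the antisymmetric symbol $\varphi^{\kappa\lambda\tau}=t^\kappa\cdot(t^\lambda\times t^\tau)$, which obeys $\varphi^{\kappa\lambda\tau}\varphi^{-\kappa,-\lambda,-\tau}=\C_{\kappa\lambda\tau}$.

The term without $U$ is $g_0^2\sum_\alpha\alpha^j\alpha^k\int_QG_0\,\G^\alpha_{B,\mu\nu}$. It contains the one-loop graph and the gluon self-energy insertion.

The term with two factors $U$ has three Wick pairings. One is reducible, and the nested one inserts $\Sigma^\alpha$ in the ghost line. Since $Z_cg_0^2=g^2/(Z_aZ_c)$, multiplication by $Z_c$ renormalizes both propagators, and we obtain the terms $z_{T/L}$ of Eq.~\eqref{Lambda}. The crossed pairing has the vertex factor
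\beq
\big[(-i\kappa^j)(-iQ_\rho)\,t^\lambda\times t^\kappa\big]\cdot
\big[(i\lambda^k)(iL_\sigma)\,t^{-\kappa}\times t^{-\lambda}\big]
=-\kappa^j\lambda^kQ_\rho L_\sigma\sum_\tau\C_{\kappa\lambda\tau}.
\eeq
It multiplies $P^\perp_{\mu\sigma}(Q)P^\perp_{\rho\nu}(L)H(Q)H(L)G_0(R)$, which yields the term $u_\mu w_\nu G_0(R)$ of Eq.~\eqref{kernel}.

The term with one factor $U$ is $g^3(-i\kappa^j)(-i\lambda^k)(-iL_\rho)\varphi^{\kappa\tau\lambda}G_0(Q)G_0(L)$ times
\beq
\langle a^\kappa_\mu(Q)a^\lambda_\nu(L)a^\tau_\rho(R)\rangle
=-ig\,\varphi^{-\kappa,-\lambda,-\tau}\,Y_{\mu\nu\rho}\,G_m(Q)G_m(L)G_m(R).
\eeq
Here $Y$ is the tensor $\delta_{\mu\rho}(Q-R)_\nu+\delta_{\mu\nu}(L-Q)_\rho+\delta_{\nu\rho}(R-L)_\mu$, projected transversely on its three legs. Under the projectors, the three momentum differences become $2w$, $2e$ and $-2u$, with $e=P^\perp(R)L$. One has
\beq
P^\perp(Q)e=-\frac{Q\cdot R}{R^2}\,u,\qquad P^\perp(L)e=\frac{L\cdot R}{R^2}\,w,\qquad
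L\cdot e=\frac\Delta{R^2},
\eeq
and therefore
\beq
L_\rho Y_{\mu\nu\rho}=2u_\mu w_\nu+2\big[P^\perp(Q)P^\perp(L)\big]_{\mu\nu}\frac\Delta{R^2}.
\eeq
The prefactors combine into $-g^4\kappa^j\lambda^k\C_{\kappa\lambda\tau}$. This gives the remaining terms of Eq.~\eqref{kernel}.

\subsection{Potential}

Apart from $g^2\sum\C_{\kappa\lambda\tau}\int_Q\int_L$, the figure-eight, ghost sunset and gluon sunset graphs are
\begin{align}
&\tfrac14(d-1)(d-2)G_m(Q)G_m(L)+\tfrac14\Delta H(Q)H(L),\qquad
\tfrac12\Delta H(Q)G_0(L)G_0(R),\nonumber\\
&-(d-2)\Delta H(Q)G_m(L)G_m(R)-\tfrac1{12}\Delta\,(Q^2+L^2+R^2)^2H(Q)H(L)H(R).
\end{align}
Let $I_{m_1m_2m_3}$ be the sunset integral with numerator $\Delta$, which is symmetric in $Q$, $L$ and $R$. Using $H=(G_0-G_m)/m^2$, the three graphs add up to
\beq\label{V2I}
\tfrac14(d-1)(d-2)J_m^\kappa J_m^\lambda+\frac1{m^2}
\Big[\tfrac12I_{000}-\tfrac14I_{m00}-(d-1)I_{mm0}+\big(d-\tfrac54\big)I_{mmm}\Big].
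\eeq
Writing $\Delta$ in terms of the three denominators gives
\beq
-4I_{m_1m_2m_3}=\sum_{\rm cyclic}\Big[(m_1^4-2m_2^2m_3^2)S_{m_1m_2m_3}
+(m_2^2+m_3^2-m_1^2)J^\lambda_{m_2}J^\tau_{m_3}+2\tilde J^\lambda_{m_2}\tilde J^\tau_{m_3}\Big],
\eeq
and Eq.~\eqref{V2} follows.

\section{Vacuum limit}\label{app:vac}

At $T=0$, $\Lambda^{jk}_{\mu\nu}=\delta^{jk}\delta_{\mu\nu}\Lambda$. We take the Lorentz trace with
\beq
u\cdot w=-\frac{(Q\cdot L)\Delta}{Q^2L^2},\qquad
{\rm tr}\,P^\perp(Q)P^\perp(L)=d-2+\frac{(Q\cdot L)^2}{Q^2L^2},
\eeq
use Eq.~\eqref{color}, and set $m_0=1$ and $J=J_m$. Partial fractions leave products of tadpoles and sunsets with simple or doubled lines. Doubling a massive line multiplies $S_{m00}$ by $3-d$ and $S_{mmm}$ by $(3-d)/3$. Doubling one or both massless lines multiplies $S_{m00}$ by $d-3$ or $(d-3)(d-6)$. Finally, $S_{mm0}=-(d-2)J^2/[2(d-3)]$.

The two-loop term of $\Lambda$ is then $g_0^4N^2(\Lambda_s+\Lambda_v)/d$, where the self-energy and vertex graphs give
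\begin{align}
\Lambda_s&=\frac{2d^2-15d+17}8S_{m00}-\frac{3(4d-5)(d-5)}8S_{mmm}-2(d-1)S_{mm0}
-\frac{4d^3-32d^2+67d-43}8J^2,\\
\Lambda_v&=-\frac{d^2-19d+27}{16}S_{m00}-\frac{3(4d-5)}{16}S_{mmm}-\frac{12d^2-13d-8}{16d}J^2.
\end{align}
With a factor $\Gamma(1+\epsilon)/(4\pi)^{d/2}$ removed per loop, the master integrals are \cite{DT}
\beq
J=\frac{-1}{\epsilon(1-\epsilon)},\qquad
S_{m00}=-\frac{\epsilon^{-2}+\pi^2/3+{\cal O}(\epsilon)}{2(1-\epsilon)(1-2\epsilon)},\qquad
S_{mmm}=-\frac{3\epsilon^{-2}-27s_2+{\cal O}(\epsilon)}{2(1-\epsilon)(1-2\epsilon)}.
\eeq
In terms of $b=g_0^2N\,\Gamma(1+\epsilon)\,m_0^{-2\epsilon}/(4\pi)^{d/2}$, we get
\beq
\Lambda=b\Big(\frac3{4\epsilon}+\frac58+\frac{9\epsilon}{16}\Big)
+b^2\Big(\frac{35}{32\epsilon^2}+\frac5{8\epsilon}-\frac{321}{128}
-\frac{11\pi^2}{384}+\frac{891}{128}s_2\Big).
\eeq
We insert $g_0^2=g^2(1-11\gh^2/3\epsilon)$ and $m_0^2=m^2(1-35\gh^2/12\epsilon)$. The product $Z_c(1-\Lambda)$ is finite for
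\beq
Z_c=1+\frac{3\gh^2}{4\epsilon}+\gh^4\Big(\frac{95}{96\epsilon}-\frac{35}{32\epsilon^2}\Big),
\eeq
which is the standard two-loop ghost renormalization factor. Its value is Eq.~\eqref{Xvac}.

\section{Low- and high-temperature expansions}\label{app:exp}

Let $x_\kappa=\kappa\cdot r/2\pi$ modulo one, and let $B_n^\kappa=B_n(x_\kappa)$ be the Bernoulli polynomials, with $B_1^\kappa=0$ for neutral modes. Performing the spatial integrals first, one finds
\beq
J_0^\kappa=\frac{T^2}2B_2^\kappa,\qquad
\tilde J_m^\kappa=\frac{2\pi T^3}3B_3^\kappa+\frac{m^2T}{4\pi}B_1^\kappa+{\cal O}(m^4),
\eeq
and, on a charged line,
\beq
16\pi^2\!\int_QG_0^2=\frac1\epsilon+2\ln\frac\mu{4\pi T}-\psi(x_\alpha)-\psi(1-x_\alpha).
\eeq
At the symmetric point $r_c$ of SU(N), the root $(ab)$ has $x_\alpha=(b-a)/N$. If $f(x)=f(1-x)$, the matrix $\sum_\alpha\alpha^j\alpha^kf(x_\alpha)$ has the eigenvalues
\beq
[f]_p=\sum_{l=1}^{N-1}\Big(1-\cos\frac{2\pi pl}N\Big)f(l/N).
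\eeq
The Fourier series of $B_2$ and Gauss's digamma sums give
\beq\label{sums}
[1]_p=N,\qquad [J_0]_p=-\frac{\sigma_pT^2}4,\qquad
\Big[\int_QG_0^2\Big]_p=\frac N{16\pi^2}\Big(\frac1\epsilon+\ell_p\Big).
\eeq

\subsection{Low temperatures}

Powers of $T$ arise from massless poles with soft momenta of order $T$. We expand Eq.~\eqref{Lambda} by regions.

If all momenta are soft, the two-loop terms are of order $T^4/m^4$, up to a logarithm. If only $L$ or $R$ is soft, each massless pole comes with two powers of the soft momentum and again gives $T^4$. The exception is $u_\mu w_\nu$ at soft $L$, whose leading term is odd in $Q$ and integrates to zero. If only $Q$ is soft, $\K={\cal O}(Q^2)$. Also $z_{T/L}=1+{\cal O}(Q^2)$, because Eq.~\eqref{masses} gives $\G(0)F(0)=1/m^2$ in the vacuum.

The $T^2$ terms of $X_{E,M}$ thus keep their one-loop form. With $\int_Qq^2G_0^2=\frac32J_0$,
\beq
X_E\simeq X_{\rm vac}-\frac{3g^2}{2m^2}[J_0]_p,\qquad
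X_M\simeq X_{\rm vac}-\frac{g^2}{2m^2}[J_0]_p.
\eeq
In Eq.~\eqref{V2I}, a single soft line does not contribute, since the hard integral of $\Delta$ cancels its pole. The thermal part of $V_2$ is therefore ${\cal O}(T^6)$, and Eq.~\eqref{V1} gives $V''/T^2\simeq-2[J_0]_p$. Inserting these results in Eq.~\eqref{masses} yields Eq.~\eqref{lowT}.

\subsection{High temperatures}

For $m\sim gT$, we need $X_E$ only at one loop and at $m=0$. From $\int_Qq^2G_0^3=\frac{d-1}4\int_QG_0^2$,
\beq\label{XhighT}
X_E=1-\gh^2\Big(\frac34\ell_p-\frac12\Big).
\eeq
Differentiating Eq.~\eqref{V1} twice and expanding in $m^2$ gives
\beq
\frac{g^2V_1''}{T^2}\simeq g^2\Big[(d-2)^2J_0+(d-1)(4-d)m^2\!\int_QG_0^2\Big]_p
=-\sigma_pg^2T^2+6\gh^2m^2.
\eeq
The term $V_2$ is needed only at $m=0$, where
\beq
V_1=\frac{2\pi^2T^4}3\sum_\kappa B_4^\kappa,\qquad
V_2=g^2T^4\sum_{\kappa\lambda\tau}\C_{\kappa\lambda\tau}
\Big[\tfrac14B_2^\kappa B_2^\lambda-\tfrac13B_3^\kappa B_1^\lambda\Big].
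\eeq

We simplify $V_2$ with two identities. First, the combination $\frac14B_2^\kappa B_2^\lambda+\frac23B_3^\kappa B_1^\lambda+\frac5{24}B_4^\kappa$ vanishes when symmetrized in $\kappa,\lambda,\tau$. For $x_\kappa+x_\lambda+x_\tau=1$ this is checked by expanding the polynomials, and the other case follows from $x\to1-x$. It is the identity behind the proportionality of the one- and two-loop Polyakov loop potentials \cite{DGK,GD}. Second,
\beq
\sum_{\lambda\tau}\C_{\alpha\lambda\tau}B_1^\lambda=-\frac N{4\pi}\,\alpha\cdot(r-r_c).
\eeq
Indeed, the left side is affine in the chamber, with a gradient fixed by Eq.~\eqref{color}. At $r_c$ it equals $\sum_{l=1}^{N-1}B_1(l/N)=0$. With $B_4'=4B_3$, we obtain
\beq
V_2=\gh^2\big[-5V_1+3(r-r_c)\cdot\partial_rV_1\big],
\eeq
so that $V_2''=\gh^2V_1''$ at $r_c$. Altogether,
\beq
\frac{g^2V''}{T^2}=-\sigma_pg^2T^2(1+\gh^2)+6\gh^2m^2.
\eeq
Together with Eqs.~\eqref{XhighT} and \eqref{masses}, this gives Eq.~\eqref{highT}.

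The remainder follows from dimensional reduction \cite{KLRS}. The only modes lighter than $T$ are the static neutral ones. They interact through charged loops, with cubic and quartic couplings of order $g^3$ and $g^4$. For masses of order $gT$, their loops contribute ${\cal O}(g^5T^2)$ to $M^2_{\rm D}$. For SU(2), this estimate remains valid at $T_c$. The cubic coupling is then forbidden by center symmetry, and the three-dimensional scalar theory has a quartic coupling of order $g^4T$. Its critical square mass is of order $g^8T^2$, up to a logarithm, which does not affect Eq.~\eqref{TcNLO}.

\end{document}
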